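\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A short proof of the mean value Burgess bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi\pmod q$ be a primitive Dirichlet character. We give a short
proof of Shao's Burgess-type bound for the $2r$-th moment of maximal
sums of $\chi$ at well-spaced points. The argument consists of one
recursion in the length of the sums and one $L^{2r}$ estimate for an
average of affine maps modulo $q$. It treats all $r\geq1$ together and
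applies to arbitrary disjoint intervals. Its only deep input is the
complete moment estimate on which Burgess's original bound rests.
\end{abstract}

\maketitle

\section{Introduction}

For a primitive Dirichlet character $\chi\pmod q$, put
\[ S(N;H)=\sum_{N<n\leq N+H}\chi(n). \]
Burgess \cite{burgess1,burgess2,burgess3} showed that
\[ S(N;H)\ll_{\epsilon,r}H^{1-1/r}q^{(r+1)/(4r^2)+\epsilon} \]
if $r\leq3$, and for every $r$ if $q$ is cube-free. A theorem of Shao
\cite[Theorem 1.1]{shao} says that the same quantity bounds the
$\ell^{2r}$ norm of a whole family of such sums. We give a simpler
proof of that theorem.

\begin{theorem}[Shao]\label{thm:main}
Let $\chi\pmod q$ be primitive, let $r\geq1$ and $1\leq H\leq q$ be
integers, and let $\epsilon>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $r=1$;
\item[(b)] $r\leq3$ and $H\geq q^{1/(2r)}$;
\item[(c)] $q$ is cube-free and $H\geq q^{1/(2r)}$.
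\end{enumerate}
Then for all integers $0\leq N_1<\cdots<N_J<q$ with
$N_{j+1}-N_j\geq H$ we have
\begin{equation}\label{2r}
\sum_{j=1}^J\max_{h\leq H}|S(N_j;h)|^{2r}
\ll_{\epsilon,r}q^{1/2+1/(2r)+\epsilon}H^{2r-2}.
\end{equation}
\end{theorem}

Work of Friedlander and Iwaniec \cite{friedlander} gives a bound of
this shape, without the maximum, when the $N_j$ lie in a sufficiently
short interval. Heath-Brown \cite{heath-brown} allowed the maximum and
arbitrary well-spaced points, but for $r\geq2$ he had to raise the
exponent on the left to $3r$. Shao reached $2r$ by sharpening one
counting step in Heath-Brown's argument.

We obtain Theorem \ref{thm:main} in a slightly more flexible form,
\eqref{general} below, in which there is no spacing condition and no
lower bound on $H$. This form gives Shao's application
\cite[Corollary 1.2]{shao} in a few lines, with a hypothesis on the
average length of the intervals only.

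\begin{corollary}\label{cor:main}
Let $\epsilon>0$, and let $\chi$ be primitive to a cube-free modulus
$q$. If $A\subset[1,q]$ is a union of $s$ disjoint intervals of
integers, with $|A|/s\geq q^{\epsilon}$ and
$|A|s^{-1/2}\geq q^{1/4+\epsilon}$, then
\[ \sum_{n\in A}\chi(n)\ll_{\epsilon}|A|q^{-\delta} \]
for some $\delta=\delta(\epsilon)>0$.
\end{corollary}

The only earlier proof of Theorem \ref{thm:main} known to us is the one
in \cite{shao}, which relies on Sections 2--4 of \cite{heath-brown}. It
starts from a maximal inequality of Rademacher--Menshov type. Burgess's
method then leads to a diophantine inequality, which is transferred to
an auxiliary prime modulus, and the solutions are counted by Poisson
summation. This count has a main term, whose contribution is removed by
a dyadic subdivision, an induction on $r$ and a case analysis.

We need none of these steps. We shift all the intervals simultaneously
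by $ab-c$ and average over $a,b,c$. The end pieces again form families
of disjoint intervals, so a recursion takes care of them, and of the
maximum over $h$ as well. What is left is a linear operator applied to a
short character sum. Since we have not taken absolute values, this sum
has mean zero and no main term arises. The estimate required is the
following.

\begin{proposition}\label{prop:main}
Let $r\geq1$ and $1\leq L\leq q$ be integers. Let $\cA\subset[1,L]$ be a
nonempty set of integers coprime to $q$, and let $|\lambda_a|\leq1$ for
$a\in\cA$. For $f:\Z/q\Z\to\C$ define
\[ Tf(n)=\E_{a\in\cA}\,\E_{1\leq c\leq L}\,
\lambda_a f\bigl(\bar a(n-c)\bigr). \]
If $f$ has mean zero, then for every $\epsilon>0$
\[ \|Tf\|_{2r}^{2r}\ll_{\epsilon,r}
\frac{q^{\epsilon}}{|\cA|}\,\|f\|_{2r}^{2r}. \]
\end{proposition}

Several ingredients are borrowed. The shift by $ab$ goes back to
Vinogradov and Karatsuba. Combined with induction on the length, it is
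the standard route to Burgess's bound for one interval; see
\cite{friedlander} and \cite[Theorem 12.6]{ik}. The case $r=1$ of
Proposition \ref{prop:main} rests on the same idea as
\cite[Proposition 1.3]{shao}, namely Parseval's identity together with
the divisor bound for products of a multiplier and a frequency. Our
average over $c$ plays the part of the smoothing used there, which Shao
credits to Soundararajan. Passing from $L^2$ to $L^p$ by interpolation
is a familiar device for averaging operators. Our contribution is to run
the recursion on whole families of intervals, and to use the operator
bound in place of the counting problem.

We write $\E$ for an average, $\bar a$ for the inverse of $a$ modulo
$q$, and $d(n)$ for the divisor function. Implied constants may depend
on $r$ and $\epsilon$, and the value of $\epsilon$ may change from line
to line. For $f:\Z/q\Z\to\C$ we set
\[ \|f\|_p=\Bigl(\sum_{n\bmod q}|f(n)|^p\Bigr)^{1/p},\qquad
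\hat f(k)=\sum_{n\bmod q}f(n)e_q(kn), \]
where $e_q(x)=\exp(2\pi ix/q)$. All results are trivial for $q=1$, so we
assume $q>1$. Then $\chi$ has mean zero.

Section \ref{sec:prep} states the results we quote and sets up the
recursion. Sections \ref{sec:prop}, \ref{sec:thm} and \ref{sec:cor}
contain the proofs of Proposition \ref{prop:main}, Theorem
\ref{thm:main} and Corollary \ref{cor:main}, respectively.

\section{Preparations}\label{sec:prep}

We quote two classical results. The first is Burgess's consequence of
Weil's theorem, which is also the starting point of
\cite{heath-brown} and hence of \cite{shao}.

\begin{lemma}[Burgess]\label{lem:burgess}
Let $\chi\pmod q$ be primitive, and suppose that $r\leq3$ or that $q$ is
cube-free. For every integer $1\leq B\leq q^{1/(2r)}$,
\[ \sum_{x\bmod q}|S(x;B)|^{2r}\ll q^{1+\epsilon}B^r. \]
\end{lemma}

For $r=1$ this follows from Parseval's identity and
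$|\hat\chi(k)|\leq q^{1/2}$. For $r\geq2$ see \cite{burgess2} and
\cite[Theorem B]{burgess3}. All the cases are collected in
\cite[Lemma 2]{heath-brown}.

The second is the Riesz--Thorin theorem \cite[Theorem 1.1.1]{bl}. If a
linear operator $R$ on the functions $\Z/q\Z\to\C$ has norm at most
$C_2$ on $L^2$ and at most $C_\infty$ on $L^\infty$, then
\begin{equation}\label{rt}
\|Rf\|_{2r}^{2r}\leq C_2^{2}\,C_\infty^{2r-2}\,\|f\|_{2r}^{2r}.
\end{equation}
Remark \ref{rem} shows how to do without it.

Now fix $\chi$ and $r$. By an interval we mean a finite, possibly empty,
set $I$ of consecutive integers, and we write
$\chi(I)=\sum_{n\in I}\chi(n)$. Call a family of intervals $(I_j)$
\emph{admissible} if together they cover each residue class modulo $q$
at most once. Define
\[ M(H)=\max\Bigl(\sum_j|\chi(I_j)|^{2r}\Bigr)^{1/(2r)}, \]
the maximum being over admissible families with all $|I_j|\leq H$. Then
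$M$ is nondecreasing and $M(1)\leq q^{1/(2r)}$.

\begin{lemma}\label{lem:shift}
Let $H,L\geq1$, and let $G(n)=\E_t\,\chi(n+t)$, where $t$ runs over a
nonempty finite multiset of integers in $[-L,L]$. Then
\[ M(H)\leq2M(L)+H^{1-1/(2r)}\|G\|_{2r}. \]
\end{lemma}

\begin{proof}
Let $(I_j)$ be admissible with $|I_j|\leq H$. The sets
\[ I_{j,t}'=I_j\setminus(I_j+t),\qquad I_{j,t}''=(I_j+t)\setminus I_j \]
are intervals of at most $L$ integers, contained in $I_j$ and $I_j+t$
respectively. Hence for each fixed $t$ both $(I_{j,t}')_j$ and
$(I_{j,t}'')_j$ are admissible. Averaging the identity
$\chi(I_j)=\chi(I_{j,t}')-\chi(I_{j,t}'')+\chi(I_j+t)$ gives
\[ \chi(I_j)=\E_t\,\chi(I_{j,t}')-\E_t\,\chi(I_{j,t}'')
+\sum_{n\in I_j}G(n). \]
Take $\ell^{2r}$ norms in $j$. By the triangle inequality the first two
terms contribute at most $M(L)$ each. For the third, H\"older's
inequality and admissibility give
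\[ \sum_j\Bigl|\sum_{n\in I_j}G(n)\Bigr|^{2r}
\leq H^{2r-1}\sum_j\sum_{n\in I_j}|G(n)|^{2r}
\leq H^{2r-1}\|G\|_{2r}^{2r}. \qedhere \]
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

We begin with $r=1$. The substitution $n=ax+c$ shows that
\[ \widehat{Tf}(k)=w(k)\,\E_{a\in\cA}\lambda_a\hat f(ak),\qquad
w(k)=\E_{1\leq c\leq L}\,e_q(ck). \]
This vanishes at $k=0$, because $f$ has mean zero. For $0<|k|\leq q/2$
and any $a\in\cA$, summing the geometric series and using $a\leq L$
gives
\[ |w(k)|\leq\min\Bigl(1,\frac{q}{L|k|}\Bigr)
\leq\min\Bigl(1,\frac{q}{|ak|}\Bigr). \]
Apply Cauchy--Schwarz to the average over $a$, and group the pairs
$(a,k)$ according to the integer $m=ak$. This yields
\[ \|\widehat{Tf}\|_2^2\leq\frac1{|\cA|}\sum_{0<|m|\leq q^2}
d(|m|)\min\Bigl(1,\frac{q}{|m|}\Bigr)^2|\hat f(m)|^2. \]
Here $d(|m|)\ll q^{\epsilon}$, and the sum of $\min(1,q/|m|)^2$ over any
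one residue class modulo $q$ is at most
$2(1+\sum_{i\geq1}i^{-2})<6$. So the right side is
$O(q^{\epsilon}|\cA|^{-1}\|\hat f\|_2^2)$, and by Parseval's identity
\begin{equation}\label{L2}
\|Tf\|_2^2\ll q^{\epsilon}|\cA|^{-1}\|f\|_2^2.
\end{equation}

For general $r$, define $Rg=T(g-\E g)$ for all $g:\Z/q\Z\to\C$. Since
$\|g-\E g\|_2\leq\|g\|_2$, the bound \eqref{L2} lets us take
$C_2^2\ll q^{\epsilon}|\cA|^{-1}$ in \eqref{rt}, and trivially we may
take $C_\infty=2$. As $Rf=Tf$ when $f$ has mean zero, the proposition
follows. \qed

\begin{remark}\label{rem}
The last step can also be done by hand. Let $U$ be the operator $T$ with
all $\lambda_a=1$, and put $\mu=\E|f|^r$ and $g=|f|^r-\mu$. Then
$|Tf|^r\leq U(|f|^r)=\mu+Ug$. According as $|Tf|^r\leq2\mu$ or not,
$|Tf|^{2r}$ is at most $(2\mu)^{2-2/r}|Tf|^2$ or at most $4|Ug|^2$. Sum
over $\Z/q\Z$ and apply \eqref{L2} to $Tf$ and to $Ug$. This gives the
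proposition, since $\mu^{2-2/r}\|f\|_2^2$ and $\|g\|_2^2$ are both at
most $\|f\|_{2r}^{2r}$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

Assume that $r\leq3$ or that $q$ is cube-free. We show that for every
integer $1\leq H\leq q$,
\begin{equation}\label{general}
M(H)^{2r}\ll q^{\epsilon}W(H),\qquad
W(H):=qH^{r-1}+q^{1/2+1/(2r)}H^{2r-2}.
\end{equation}

Given an integer $1\leq L\leq q$, put
\[ B=\lfloor\min(L,q^{1/(2r)})\rfloor,\qquad
\cA=\{1\leq a\leq L/B:(a,q)=1\}. \]
M\"obius inversion gives $(L/B)\varphi(q)/q\leq|\cA|+d(q)$. Since
$1\in\cA$, the right side is at most $2d(q)|\cA|$, and so
$|\cA|\gg q^{-\epsilon}L/B$.

Consider the shifts $t=ab-c$ with $a\in\cA$, $1\leq b\leq B$ and
$1\leq c\leq L$. They lie in $[-L,L]$, and
\[ \chi(n+t)=\chi(a)\,\chi\bigl(\bar a(n-c)+b\bigr). \]
Thus the function $G$ of Lemma \ref{lem:shift} is $Tf$, where
$\lambda_a=\chi(a)$ and $f(x)=S(x;B)/B$. This $f$ has mean zero because
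$\chi$ does. By Proposition \ref{prop:main} and Lemma \ref{lem:burgess},
\begin{equation}\label{G}
L^{2r-1}\|G\|_{2r}^{2r}
\ll q^{\epsilon}L^{2r-1}\cdot\frac BL\cdot qB^{-r}
=q^{1+\epsilon}L^{2r-2}B^{1-r}\ll q^{\epsilon}W(L).
\end{equation}

Now fix $\epsilon>0$ and let $K=\lceil2^{1/\epsilon}\rceil$. Lemma
\ref{lem:shift} and \eqref{G} give a constant $C=C(\epsilon,r)$ such
that
\[ M(KL)\leq2M(L)+Cq^{\epsilon}W(L)^{1/(2r)}\qquad(1\leq L\leq q). \]
Let $m\geq0$ be least with $K^m\geq H$, so that $2^m\leq2H^{\epsilon}$.
Apply the last inequality with $L=1,K,\dots,K^{m-1}$, all of which are
less than $H$. Since $W$ is nondecreasing and $M(1)^{2r}\leq q\leq W(H)$,
we get
\[ M(H)\leq M(K^m)\leq2^m\bigl(M(1)+Cq^{\epsilon}W(H)^{1/(2r)}\bigr)
\ll q^{2\epsilon}W(H)^{1/(2r)}. \]
As $\epsilon$ is arbitrary, this proves \eqref{general}.

To deduce \eqref{2r}, let the $j$-th maximum there be attained at $h_j$,
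and put $I_j=(N_j,N_j+h_j]\cap\Z$. The intervals $I_1,\dots,I_{J-1}$ are
disjoint subsets of $(0,q)$, so they form an admissible family. So does
$I_J$ by itself, since $H\leq q$. The left side of \eqref{2r} is
therefore at most $2M(H)^{2r}$. Finally, if $r=1$ or
$H\geq q^{1/(2r)}$, the first term of $W(H)$ is at most the second. Hence
\eqref{general} gives \eqref{2r} in each of the cases (a), (b) and (c).
\qed

\section{Proof of Corollary \ref{cor:main}}\label{sec:cor}

Put $H=\lceil|A|/s\rceil\leq2|A|/s$. Cutting up the given intervals, we
write $A$ as the union of an admissible family of at most $2s$ intervals
of size at most $H$. By H\"older's inequality,
\[ \Bigl|\sum_{n\in A}\chi(n)\Bigr|^{2r}\leq(2s)^{2r-1}M(H)^{2r}. \]
Apply \eqref{general} with $\epsilon/2$ in place of $\epsilon$, and then
the hypotheses on $|A|$ and $s$:
\begin{align*}
\Bigl|\frac1{|A|}\sum_{n\in A}\chi(n)\Bigr|^{2r}
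&\ll q^{\epsilon/2}\Bigl(\frac{qs^r}{|A|^{r+1}}
+\frac{q^{1/2+1/(2r)}s}{|A|^2}\Bigr)\\
&\leq q^{\epsilon/2}\bigl(q^{1-r\epsilon}+q^{1/(2r)-2\epsilon}\bigr).
\end{align*}
For $r=1+\lceil1/\epsilon\rceil$ this is $O(q^{-\epsilon/2})$, so we may
take $\delta=\epsilon/(4r)$. \qed

\end{document}
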